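\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathrm{ind}}

\title{Martingales with maximal variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertens and Zamir proved in 1977 that the largest expected variation of a $[0,1]$-valued martingale with $n$ steps started at $p$ is equivalent to $I(p)\sqrt n$, where $I(p)$ is the standard normal density at its $p$-quantile. We determine the remainder: the maximal variation equals $I(p)\sqrt{n+\frac19\log n}+O(n^{-1/2})$. The proof separates the moves to the left from the moves to the right, as Jourdain and Shao do for one step, and treats the probability of moving to the right as a control. It also gives a sharp form of Hoeffding's martingale inequality in the convex order. The least variance of a Gaussian law dominating all martingales with $n$ increments of conditional range at most $2$ is $n+\frac19\log n+O(1)$, against $n+O(1)$ for independent increments. We deduce a sharp bound on the variation for arbitrary initial and terminal laws, and the cost of adaptivity in the composition of exponential mechanisms in differential privacy.
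\end{abstract}

\section{Introduction}

Let $\mu,\nu$ belong to the set ${\cal P}_1(\R)$ of integrable probability measures on the real line and be in the convex order, which we write $\mu\le_{cx}\nu$. This paper studies, for large $n$, the maximal variation
\[
V_n(\mu,\nu)=\sup\left\{\E\sum_{k=1}^n|X_k-X_{k-1}|\;:\;(X_k)_{0\le k\le n}\mbox{ martingale},\ X_0\sim\mu,\ X_n\sim\nu\right\},
\]
and its classical version
\[
V_n(p)=\sup\left\{\E\sum_{k=1}^n|X_k-X_{k-1}|\;:\;(X_k)_{0\le k\le n}\mbox{ $[0,1]$-valued martingale},\ X_0=p\right\},\qquad p\in[0,1].
\]
The filtration is arbitrary. We denote by $\Pi_M(\mu,\nu)$ the set of martingale couplings $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$.

The case $n=1$ is the robust pricing of a forward start straddle. Hobson and Neuberger \cite{HN} found a maximizer which moves mass along two non-decreasing branches, one to the left and one to the right. By Theorem 7.3 \cite{BJ}, it is unique when $\mu$ has no atom. Jourdain and Shao \cite{JS} decompose $\nu$ according to the direction from which the mass arrives. They show in Theorem 2.11 \cite{JS} that, once the left and right parts are fixed, the optimization is solved by a monotone rearrangement. They do not consider several steps.

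The quantity $V_n(p)$ bounds the error term in repeated games with incomplete information, and it is also the maximal surprise of Ely, Frankel and Kamenica \cite{EFK}. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$ with $I(0)=I(1)=0$. Mertens and Zamir \cite{MZ} proved that $V_n(p)/\sqrt n\to I(p)$. De Meyer \cite{DM98} explained this limit by a central limit theorem for a dual martingale, and extended it in \cite{DM10} to a general terminal law with $\mu$ a Dirac mass. Gensbittel \cite{Gen} and Neyman \cite{Ney} treat higher dimensions. These works concern the leading order. To our knowledge, the size of the remainder $V_n(p)-I(p)\sqrt n$ has remained unknown, and we know of no earlier proof that it tends to $0$. We prove that, uniformly in $p\in[0,1]$,
\begin{equation}\label{eq:intro}
V_n(p)=I(p)\left(\sqrt n+\frac{\log n}{18\sqrt n}\right)+O\left(\frac1{\sqrt n}\right).
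\end{equation}

Like \cite{JS}, we separate left moves from right moves, here at every step. When the directions of the moves are fixed, the variation is the covariance of $X_n$ with the compensated sum $S_n$ of these directions, so the best $X_n$ is a non-decreasing function of $S_n$, up to ties. What remains to be chosen is the probability of moving to the right. The covariance formula is already used by De Meyer, through moment bounds on the increments of $S$. Here we keep their exact form. Biasing the direction lowers the variance of an increment at the second order, but creates skewness at the first order. With $k$ steps to go, the best bias gains a variance close to $\frac1{9k}$, and these gains add up to $\frac19\log n$.

The martingales $S$ are those of Hoeffding's inequality \cite{H63}: each increment lies in a predictable interval of length $2$. Pinelis \cite{Pin} proved that $\E f(S_n)\le\E f(\sqrt nZ)$ for $f(x)=((x-a)^+)^5$, where $Z$ is standard normal. This fails for general convex $f$. We show that it holds for all convex $f$ once $n$ is replaced by $n+\frac19\log n+O(1)$, and that this correction is optimal. The same martingales, in exponential form, govern the composition of bounded range mechanisms in differential privacy \cite{DR}. Dong, Durfee and Rogers \cite{DDR} discovered that adaptive composition is strictly less private than non-adaptive composition. They left the size of the gap open and conjectured that it vanishes asymptotically. We prove this, with the rate $\log n/n$, when the total privacy loss stays bounded. We also compute the gap between the best Gaussian privacy constants up to a bounded term.

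The main estimate is obtained by comparing a monotone scheme with explicit barriers. This is a standard method for nonlinear limit theorems \cite{BS,Kry}, and barriers with a logarithmic shift are familiar from the study of travelling fronts \cite{HNRR}. We do not compute the bounded terms in our expansions.

Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs. Throughout, $C$ denotes a finite absolute constant which may change from line to line, and
\[
t_0=0,\qquad t_n=n+\tfrac19\log n\quad(n\ge1).
\]
We denote by $g_t$ the density of $\sqrt tZ$ and set $\Psi_t(x)=\E(x+\sqrt tZ)^+$. We will use the following elementary facts.
\begin{itemize}
\item[(a)] For $t>0$, $\Psi_t''=g_t$ and $\partial_t\Psi_t=\frac12g_t$.
\item[(b)] For $0\le s<t$, we have $0\le\Psi_t-\Psi_s\le\sqrt t-\sqrt s$. Integrating (a) over $[\frac{s+t}2,t]$ also gives, with $c=e^{-36}/(4\sqrt{2\pi})$,
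\begin{equation}\label{eq:lowerPsi}
\Psi_t(x)-\Psi_s(x)\ge c\,\frac{t-s}{\sqrt t}\quad\mbox{ when }|x|\le6\sqrt t.
\end{equation}
\item[(c)] Let $f^\star(p)=\inf_{x\in\R}(f(x)-px)$ for $p\in[0,1]$. The map $f\mapsto f^\star$ does not increase uniform distances, and $\Psi_t^\star=\sqrt t\,I$.
\item[(d)] A centred random variable $Y$ satisfies $Y\le_{cx}\sqrt tZ$ if and only if $\E(x+Y)^+\le\Psi_t(x)$ for all $x\in\R$.
\item[(e)] A law carried by a compact interval is smaller in the convex order than the law with the same mean carried by the two ends of the interval.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{Directional decomposition of the variation}\label{sec:dir}

\begin{definition}
Let ${\cal R}_n$ be the class of martingales $(S_k)_{0\le k\le n}$, in any filtration $(\F_k)$, such that $S_0=0$ and
\[
|S_k-S_{k-1}+m_k|\le1,\qquad 1\le k\le n,
\]
for some $\F_{k-1}$-measurable random variables $m_k$, which necessarily lie in $[-1,1]$. Let ${\cal R}_n^{\ind}$ be the subclass where the increments are independent and the $m_k$ are deterministic.
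\end{definition}

\begin{proposition}\label{prop:dir}
Let $(X_k)_{0\le k\le n}$ be a martingale. For each $S\in{\cal R}_n$ in the same filtration,
\[
\E[S_nX_n]\le\E\sum_{k=1}^n|X_k-X_{k-1}|.
\]
Equality holds for the element of ${\cal R}_n$ defined by $S_k=\sum_{j\le k}(d_j-\E[d_j|\F_{j-1}])$, where $d_j=\one_{\{X_j>X_{j-1}\}}-\one_{\{X_j<X_{j-1}\}}$ is the direction of the $j$-th move.
\end{proposition}

For $m\in[-1,1]$, let $\xi_m$ be a compensated direction with bias $m$. It equals $1-m$ with probability $\frac{1+m}2$ and $-1-m$ with probability $\frac{1-m}2$. We set
\[
T_mf(x)=\E f(x+\xi_m),\qquad Tf=\sup_{m\in[-1,1]}T_mf,\qquad u_0(x)=x^+,\qquad u_{k+1}=Tu_k.
\]
The operator $T$ is order preserving, subadditive and positively homogeneous.

\begin{proposition}\label{prop:dp}
Let $n\ge1$.
\begin{description}
\item[$(i)$] For $x\in\R$ and $S\in{\cal R}_n$, $\E[(x+S_n)^+|\F_0]\le u_n(x)$. For each $x$, equality holds for some $S\in{\cal R}_n$.
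\item[$(ii)$] For $p\in(0,1)$, $u_{n-1}^\star(p)\le V_n(p)\le u_n^\star(p)$.
\end{description}
\end{proposition}

All our results rest on the next estimate.

\begin{theorem}\label{thm:core}
For all $n\ge1$, $\displaystyle\sup_{x\in\R}|u_n(x)-\Psi_{t_n}(x)|\le\frac C{\sqrt n}$.
\end{theorem}

Since $\Psi_{t_n}(0)-\Psi_n(0)$ is of order $\log n/\sqrt n$, the estimate is false with any other coefficient of $\log n$ in $t_n$.

\subsection{Gaussian domination in the convex order}\label{sec:dom}

Let $\tau_n$ (resp. $\tau_n^{\ind}$) be the smallest $t$ such that $S_n\le_{cx}\sqrt tZ$ for all $S$ in ${\cal R}_n$ (resp. ${\cal R}_n^{\ind}$). Comparing the increments with Gaussian variables one at a time only gives $\tau_n\le n\tau_1$, and $\tau_1\ge\pi/2$ because $\E|\xi_0|=1$.

\begin{theorem}\label{thm:dom}
For all $n\ge1$,
\[
\left|\tau_n-n-\tfrac19\log n\right|\le C\qquad\mbox{and}\qquad n\le\tau_n^{\ind}\le n+C.
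\]
\end{theorem}

\subsection{Asymptotics of the maximal variation}\label{sec:var}

\begin{theorem}\label{thm:MZ}
For all $n\ge1$,
\[
\sup_{p\in[0,1]}\left|V_n(p)-I(p)\sqrt{n+\tfrac19\log n}\right|\le\frac C{\sqrt n}.
\]
In particular, \eqref{eq:intro} holds.
\end{theorem}

For general marginals, we denote by $F_\eta$ the distribution function of $\eta$ and set
\[
{\cal B}(\mu,\nu)=\sup_{\pi\in\Pi_M(\mu,\nu)}\int_\R\int_\R I(F_{\pi_x}(y))\,dy\,\mu(dx)\in[0,+\infty].
\]
The inner integral is the maximal covariance between $\pi_x$ and the standard normal law. For square integrable marginals, ${\cal B}(\mu,\nu)$ is therefore the value of the martingale Benamou--Brenier problem \cite{BBHK}.

\begin{theorem}\label{thm:general}
Let $\mu,\nu\in{\cal P}_1(\R)$ be such that $\mu\le_{cx}\nu$. Then
\[
V_n(\mu,\nu)\le\sqrt{n+\tfrac19\log n+C}\;{\cal B}(\mu,\nu)\qquad\mbox{and}\qquad\lim_{n\to\infty}\frac{V_n(\mu,\nu)}{\sqrt n}={\cal B}(\mu,\nu).
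\]
The coefficient $\frac19$ cannot be lowered. When $\nu$ is carried by an interval of length $\ell$, we also have $V_n(\mu,\nu)\ge\sqrt n\,{\cal B}(\mu,\nu)-C\ell/\sqrt n$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item The logarithm does not appear for all marginals. For $\mu=\delta_0$ and $\nu$ standard normal, ${\cal B}(\mu,\nu)=1$ and the Cauchy--Schwarz inequality gives $V_n(\mu,\nu)\le\sqrt n$.
\item Each step of a martingale attaining $V_n(\mu,\nu)$ is optimal between its own marginals, since otherwise a Markov concatenation of better couplings would have a larger variation. By Proposition 2.5 \cite{JS}, each step is thus a non-decreasing martingale coupling.
\end{itemize}
\end{remark}

\subsection{The cost of adaptivity for bounded range mechanisms}\label{sec:privacy}

\begin{definition}
For $\varepsilon>0$, let ${\cal L}_n(\varepsilon)$ be the class of positive martingales $(L_k)_{0\le k\le n}$ with $L_0=1$ such that $\log(L_k/L_{k-1})$ lies in an interval of length $\varepsilon$ with $\F_{k-1}$-measurable ends. Let ${\cal L}_n^{\ind}(\varepsilon)$ be the subclass where the ratios $L_k/L_{k-1}$ are independent and the intervals are deterministic.
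\end{definition}

These are the likelihood ratios, between two neighbouring data sets, of the successive outputs of $n$ mechanisms with range $\varepsilon$, such as exponential mechanisms \cite{DR,DDR}. The mechanisms are chosen adaptively in the first class and in advance in the second. The composition is $s$-Gaussian differentially private in the sense of \cite{DRS} when $L_n\le_{cx}e^{sZ-s^2/2}$ for all neighbouring data sets. With $s=\frac\varepsilon2\sqrt n$, the weaker comparison of the moments of order larger than one was obtained by Cesar and Rogers \cite{CR}.

\begin{theorem}\label{thm:privacy}
The number $\tau_n$ (resp. $\tau_n^{\ind}$) is the smallest $t$ such that
\begin{equation}\label{eq:GDP}
L_n\le_{cx}\exp\left(\frac\varepsilon2\sqrt t\,Z-\frac{\varepsilon^2t}8\right)
\end{equation}
for all $\varepsilon>0$ and all $L$ in ${\cal L}_n(\varepsilon)$ (resp. ${\cal L}_n^{\ind}(\varepsilon)$).
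\end{theorem}

By Theorem \ref{thm:dom}, adaptivity therefore costs $\frac19\log n+O(1)$ additional queries in the best Gaussian guarantee valid for all $\varepsilon$. The bounds compared in \cite{DDR} are
\[
\delta_n(\varepsilon,\kappa)=\sup_{L\in{\cal L}_n(\varepsilon)}\E(L_n-\kappa)^+\qquad\mbox{and}\qquad\delta_n^{\ind}(\varepsilon,\kappa)=\sup_{L\in{\cal L}_n^{\ind}(\varepsilon)}\E(L_n-\kappa)^+,
\]
where $\log\kappa$ is the total privacy budget.

\begin{corollary}\label{cor:gap}
For each $M>0$, there is $C_M<\infty$ such that, for $n\ge2$, $\varepsilon\le M/\sqrt n$ and $0<\kappa\le M$,
\[
0\le\delta_n(\varepsilon,\kappa)-\delta_n^{\ind}(\varepsilon,\kappa)\le C_M\frac{\log n}n.
\]
\end{corollary}

We do not estimate this difference when $\varepsilon$ is fixed and $n\to\infty$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:dir} except Theorem \ref{thm:core}}

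\begin{proof}[Proof of Proposition \ref{prop:dir}]
The martingale $S$ is bounded and $m_k$ is bounded and $\F_{k-1}$-measurable. Hence
\[
\E[S_nX_n]=\sum_{k=1}^n\E[(S_k-S_{k-1})(X_k-X_{k-1})]=\sum_{k=1}^n\E[(S_k-S_{k-1}+m_k)(X_k-X_{k-1})],
\]
which gives the inequality. For the compensated directions, we take $m_k=\E[d_k|\F_{k-1}]$. Then $S_k-S_{k-1}+m_k=d_k$ and equality holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dp}]
$(i)$ By induction, each $u_j$ is convex and $1$-Lipschitz. By (e), the conditional law of $S_k-S_{k-1}$ given $\F_{k-1}$ is smaller in the convex order than the law of $\xi_m$ with $m=m_k$. Thus $(u_{n-k}(x+S_k))_{0\le k\le n}$ is a supermartingale. It is a martingale when the $k$-th increment is conditionally distributed as $\xi_m$, with $m$ the smallest maximizer of the continuous function $m\mapsto T_mu_{n-k}(x+S_{k-1})$.

$(ii)$ Let $X$ be a $[0,1]$-valued martingale started at $p$ and let $S$ be the compensated sum of its directions. For each $x$,
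\[
\E[S_nX_n]=\E[(x+S_n)X_n]-px\le u_n(x)-px.
\]
With Proposition \ref{prop:dir}, this gives the upper bound.

For the lower bound, let $H(q)$ be the supremum of $\E[S_{n-1}Y]$ over $S\in{\cal R}_{n-1}$ and random variables $Y$ with values in $[0,1]$ and mean $q$. Two such pairs can be mixed with an $\F_0$-measurable coin, so $H$ is concave. By $(i)$, $\sup_{q\in[0,1]}(H(q)+qx)=u_{n-1}(x)$. Choosing for $-x$ a supergradient of $H$ at $p$, we get $H(p)=u_{n-1}(x)-px\ge u_{n-1}^\star(p)$. Finally, let $(S,Y)$ be a pair with $\E Y=p$. Then $p,\E[Y|\F_0],\dots,\E[Y|\F_{n-1}]$ is a $[0,1]$-valued martingale with $n$ steps. By Proposition \ref{prop:dir}, the expected variation of its last $n-1$ steps is at least $\E[S_{n-1}Y]$. Hence $V_n(p)\ge H(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}

The barriers are built from the two functions
\[
U_t(x)=\Psi_t(x)-\frac{x^2}{36t}\,g_t(x)\qquad\mbox{and}\qquad W_t(x)=\frac t{(t+x^2)^2}.
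\]
The first one nearly solves the recursion and the second one absorbs the error in the tails. This is the content of the next two lemmas, which are proved after the theorem. In this subsection, $z=x/\sqrt t$.

\begin{lemma}\label{lem:U}
There is $K\ge1$ such that, for $t\ge K$, $h\in[0,1/t]$ and $x\in\R$,
\[
\left|TU_t(x)-U_{t+1+h}(x)-\frac12\left(\frac1{9t}-h\right)g_t(x)\right|\le\frac K{(t+x^2)^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:W}
There is $K'<\infty$ such that, for $t\ge2$, $h\in[0,1/t]$ and $x\in\R$,
\[
W_{t+1+h}(x)-TW_t(x)\ge\frac1{8(t+x^2)^2}-K't^{-3/2}g_t(x).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:core}]
{\bf Step 1: the barriers.} Let $A=8K$ and $h^\pm(t)=\frac1{9t}\pm2AK't^{-3/2}$. For large $t$, both $h^+(t)$ and $h^-(t)$ lie in $[0,1/t]$. By subadditivity, $T(U_t+AW_t)\le TU_t+A\,TW_t$ and $T(U_t-AW_t)\ge TU_t-A\,TW_t$. We insert the two lemmas with $h=h^+(t)$ in the first inequality and $h=h^-(t)$ in the second. The terms in $(t+x^2)^{-2}$ cancel, and so do the terms in $t^{-3/2}g_t$. We obtain
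\begin{equation}\label{eq:barriers}
T(U_t+AW_t)\le(U+AW)_{t+1+h^+(t)}\qquad\mbox{and}\qquad T(U_t-AW_t)\ge(U-AW)_{t+1+h^-(t)}.
\end{equation}

{\bf Step 2: the initial conditions.} We first check that $U_t+AW_t\ge u_0$ for large $t$. By (a),
\[
\Psi_t(x)-x^+\ge\frac12\int_{t/2}^tg_s(x)\,ds\ge\frac t4e^{-z^2/2}g_t(x).
\]
When $z^2\le\frac32\log t$, this is at least $\frac14t^{1/4}g_t(x)$, which exceeds $z^2g_t(x)/36$ for large $t$. When $z^2>\frac32\log t$, we have $\sqrt t\le e^{z^2/3}$, so that
\[
\frac{z^2g_t(x)}{W_t(x)}\le z^2(1+z^2)^2e^{-z^2/6},
\]
which is smaller than $1$ for large $t$. Since $\Psi_t\ge u_0$, the claim follows in both cases.

We fix $s_0$ such that this inequality and \eqref{eq:barriers} hold for all $t\ge s_0$. The continuous function $U_{s_0}-AW_{s_0}-u_0$ is negative outside a compact interval, because $U_{s_0}-u_0$ has Gaussian decay. Moreover $u_k\ge T_0^ku_0\ge u_0$, and $T_0^ku_0\to+\infty$ locally uniformly. Hence $u_{k_0}\ge U_{s_0}-AW_{s_0}$ for some $k_0$.

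{\bf Step 3: comparison.} Let $s_0^\pm=s_0$ and $s_{k+1}^\pm=s_k^\pm+1+h^\pm(s_k^\pm)$. Since $T$ is order preserving, the first two steps give, for $n\ge k_0$,
\[
(U-AW)_{s^-_{n-k_0}}\le u_n\le(U+AW)_{s^+_n}.
\]
From $0\le h^\pm(t)\le1/t$, we get $k\le s_k^\pm\le k+C\log(k+2)$. Therefore $h^\pm(s_k^\pm)=\frac1{9k}+O(k^{-3/2})$, and summing gives $s_k^\pm=t_k+O(1)$. Both $s_n^+$ and $s^-_{n-k_0}$ are thus within a bounded distance of $t_n$. Since $|U_t-\Psi_t|\le Ct^{-1/2}$ and $0\le W_t\le1/t$, the estimate for $n\ge k_0$ follows from (b). For each of the remaining values of $n$, the functions $u_n-u_0$ and $\Psi_{t_n}-u_0$ are bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:U}]
Let $w_t=U_t-\Psi_t=-\frac1{36}(g_t+tg_t'')$. Since $g_t$ and $g_t''$ solve the heat equation,
\begin{equation}\label{eq:heat}
\partial_tU_t=\tfrac12U_t''-\tfrac1{36}g_t''.
\end{equation}
Each derivative $\partial_x^j\partial_t^l$ of $g_t$ or $w_t$ is equal to $t^{-j/2-l}g_t(x)$ times a polynomial in $z$. We write $g=g_t(x)$, and we denote by $O^*(\eta)$ a quantity bounded by $C(1+|z|)^N\eta$ for an absolute integer $N\ge1$.

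{\bf Step 1: expansions for $|x|\le t$.} Let $t\ge2$. For $|y-x|\le2$ and $t\le s\le t+2$, we have $g_s(y)\le e^3g$ and $|y|/\sqrt s\le|z|+2$, which controls the Taylor remainders below. The moments of $\xi_m$ are
\[
\E\xi_m=0,\qquad\E\xi_m^2=1-m^2,\qquad\E\xi_m^3=-2m(1-m^2),\qquad\E\xi_m^4=(1-m^2)(1+3m^2).
\]
At the point $x$,
\[
U_t''=g\left(1+O^*(t^{-1})\right),\qquad U_t'''=g\left(-\frac z{\sqrt t}+O^*(t^{-3/2})\right),\qquad U_t''''=g\left(\frac{z^2-1}t+O^*(t^{-2})\right),
\]
and the fifth derivative is $gO^*(t^{-3/2})$ on $[x-2,x+2]$. By Taylor's formula, uniformly in $m\in[-1,1]$,
\begin{equation}\label{eq:space}
T_mU_t-U_t=\frac12U_t''+g\left(-\frac{m^2}2+\frac{mz}{3\sqrt t}+\frac{z^2-1}{24t}+O^*\left(m^2t^{-1/2}+t^{-3/2}\right)\right).
\end{equation}
In the time variable, $\partial_tU_t=g(\frac12+O^*(t^{-1}))$ and $\partial_t^2U_t=g(\frac{z^2-1}{4t}+O^*(t^{-2}))$, and the third derivative is $gO^*(t^{-2})$ on $[t,t+2]$. With \eqref{eq:heat} and $0\le h\le1/t$, this gives
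\begin{equation}\label{eq:time}
U_{t+1+h}-U_t=\frac12U_t''+g\left(\frac h2+\left(\frac18-\frac1{36}\right)\frac{z^2-1}t+O^*(t^{-2})\right).
\end{equation}
Let $m_*=\frac z{3\sqrt t}=\frac x{3t}\in[-\frac13,\frac13]$. We have
\[
-\frac{m^2}2+\frac{mz}{3\sqrt t}=\frac{z^2}{18t}-\frac{(m-m_*)^2}2\qquad\mbox{and}\qquad\frac1{24}-\frac18+\frac1{36}=-\frac1{18}.
\]
So the terms in $z^2$ cancel when \eqref{eq:time} is subtracted from \eqref{eq:space}. Using also $m^2\le2(m-m_*)^2+2m_*^2$, we get
\begin{equation}\label{eq:key}
T_mU_t-U_{t+1+h}=\frac g2\left(\frac1{9t}-h-(m-m_*)^2\left(1+O^*(t^{-1/2})\right)+O^*(t^{-3/2})\right).
\end{equation}

{\bf Step 2: the central region.} Let $\gamma=\frac1{4N}$, with $N$ the exponent in \eqref{eq:key}, and suppose that $|z|\le t^\gamma$. For large $t$, we have $|x|\le t$ and the factor $1+O^*(t^{-1/2})$ is positive. Dropping the square in \eqref{eq:key} gives an upper bound on $TU_t$, and choosing $m=m_*$ gives a lower bound. The left-hand side of the lemma is therefore at most
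\[
C(1+|z|)^Nt^{-3/2}g\le Ct^{-2}(1+z^2)^{-2}=C(t+x^2)^{-2}.
\]

{\bf Step 3: the tails.} Suppose that $|z|>t^\gamma$. For large $t$, $|y-x|\le2$ and $t\le s\le t+2$, we have $y^2/s\ge\frac23z^2$. Hence $|U_t''(y)|$, $|\partial_sU_s(x)|$ and $g$ are at most $Ce^{-z^2/4}$. The same bound holds for $|T_mU_t(x)-U_t(x)|$ and $|U_{t+1+h}(x)-U_t(x)|$. Since $t\le|z|^{1/\gamma}$, we have $e^{-z^2/4}\le Ct^{-2}(1+z^2)^{-2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
For $s\in[t,2t]$,
\[
\partial_sW_s(x)=\frac1{(s+x^2)^2}-\frac{2s}{(s+x^2)^3}\ge\frac1{4(t+x^2)^2}-\frac{4t}{(t+x^2)^3}.
\]
For $|y-x|\le2$, we have $|W_t''(y)|\le20t(t+y^2)^{-3}\le Ct(t+x^2)^{-3}$. As $\xi_m$ is centred with variance at most $1$, it follows that $TW_t(x)-W_t(x)\le Ct(t+x^2)^{-3}$. Hence, for an absolute constant $C_1$,
\[
W_{t+1+h}(x)-TW_t(x)\ge\frac1{(t+x^2)^2}\left(\frac14-\frac{C_1}{1+z^2}\right).
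\]
When $z^2\ge8C_1$, the last factor is at least $\frac18$. When $z^2<8C_1$, we use $(t+x^2)^{-2}\le t^{-2}\le Ct^{-3/2}g_t(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

Theorem \ref{thm:core} has an additive error, whereas domination in the convex order requires an inequality with no error in the tails. The first lemma below bridges this gap. The second one replaces Theorem \ref{thm:core} for independent increments.

\begin{lemma}\label{lem:outer}
Let $f_0=u_0$ and $f_k\le Tf_{k-1}$ for $k\ge1$. Let $s_0\ge5$ and $s_k\ge s_{k-1}+1$. If $f_k(x)\le\Psi_{s_k}(x)$ for all $k\ge1$ and $|x|\le6\sqrt{s_k}$, then $f_k\le\Psi_{s_k}$ on $\R$ for all $k$.
\end{lemma}

\begin{lemma}\label{lem:binomial}
For $m\in[-1,1]$ and $k\ge1$, $\displaystyle\sup_{x\in\R}\left|T_m^ku_0(x)-\Psi_{(1-m^2)k}(x)\right|\le C\left(|m|+k^{-1/2}\right)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
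By (d) and Proposition \ref{prop:dp} $(i)$, $\tau_n$ is the smallest $t$ such that $u_n\le\Psi_t$. Let $M\ge5$ and $s_k=t_k+M$. For $k\ge1$ and $|x|\le6\sqrt{s_k}$, \eqref{eq:lowerPsi} and $t_k\le2k$ give
\[
\Psi_{s_k}(x)-\Psi_{t_k}(x)\ge\frac{cM}{\sqrt{(2+M)k}}.
\]
For a large absolute constant $M$, this exceeds the error in Theorem \ref{thm:core}. Lemma \ref{lem:outer} with $f_k=u_k$ then yields $\tau_n\le t_n+M$. Conversely, Theorem \ref{thm:core} at $x=0$ gives $\sqrt{\tau_n}\ge\sqrt{t_n}-C/\sqrt n$, so that $\tau_n\ge t_n-C$.

The simple random walk has variance $n$, so $\tau_n^{\ind}\ge n$. Now let $S\in{\cal R}_n^{\ind}$. By (e), $S_n$ is dominated in the convex order by a sum of independent variables $\xi_{m_k}$. According to Theorem 3 \cite{H56}, a sum of $n$ independent Bernoulli variables is dominated in the convex order by the binomial variable with $n$ trials and the same mean. Hence $\E(x+S_n)^+\le T_m^nu_0(x)$ with $m=\frac1n\sum_km_k$.

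Let $M\ge5$ and $s_k=k+M$. For $k\ge1$ and $|x|\le6\sqrt{s_k}$, \eqref{eq:lowerPsi} gives
\[
\Psi_{s_k}(x)-\Psi_{(1-m^2)k}(x)\ge c\,\frac{M+m^2k}{\sqrt{k+M}}\ge\frac{c\sqrt M}{2\sqrt2}\left(|m|+k^{-1/2}\right).
\]
The last inequality follows from $|m|+k^{-1/2}\le2$ when $k\le M$, and from $M+m^2k\ge\frac M2+\sqrt{2Mk}\,|m|$ when $k\ge M$. For a large absolute constant $M$, the right-hand side exceeds the error in Lemma \ref{lem:binomial}. Lemma \ref{lem:outer} with $f_k=T_m^ku_0$ yields $\tau_n^{\ind}\le n+M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outer}]
By induction on $k$, it is enough to show that
\begin{equation}\label{eq:outer}
T\Psi_t(x)\le\Psi_{t+1}(x)\quad\mbox{ for }t\ge5\mbox{ and }|x|\ge6\sqrt t.
\end{equation}
Let $\theta=x/t$, so that $\theta^2\ge36/t$, and let $r=\frac t{t+1}$. For a $C^2$ function $f$, we have $\E f(\xi_m)-f(0)=\int f''(y)K_m(y)\,dy$ with $K_m(y)=\E(\xi_m-y)^+-(-y)^+\ge0$. Since $g_t(x+y)\le g_t(x)e^{-\theta y}$, we get
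\begin{equation}\label{eq:out1}
T_m\Psi_t(x)-\Psi_t(x)\le g_t(x)\int e^{-\theta y}K_m(y)\,dy=g_t(x)\,\frac{\E e^{-\theta\xi_m}-1}{\theta^2}.
\end{equation}
For $s\in[0,1]$, we have $g_{t+s}(x)\ge r\,e^{r\theta^2s/2}g_t(x)$. With (a), this gives
\begin{equation}\label{eq:out2}
\Psi_{t+1}(x)-\Psi_t(x)\ge g_t(x)\,\frac{e^{r\theta^2/2}-1}{\theta^2}.
\end{equation}
Next, $\E e^{-\theta\xi_m}=e^{m\theta}(\cosh\theta-m\sinh\theta)$. Bounding the logarithm by its tangent at $\sinh\theta/\theta$, and then using the classical expansions of $\sinh$ and $\coth$, we obtain
\begin{align*}
\log\E e^{-\theta\xi_m}&\le\log\frac{\sinh\theta}\theta+\theta\coth\theta-1
=\sum_{j\ge1}\log\left(1+\frac{\theta^2}{j^2\pi^2}\right)+\sum_{j\ge1}\frac{2\theta^2}{\theta^2+j^2\pi^2}\\
&\le\frac{\theta^2}6+\frac{\theta^2}3-\frac{2\theta^4}{\pi^2(\theta^2+\pi^2)}
\le\frac{\theta^2}2\left(1-\frac{144}{36\pi^2+\pi^4t}\right).
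\end{align*}
For $t\ge5$, we have $144(t+1)\ge36\pi^2+\pi^4t$, so the right-hand side is at most $r\theta^2/2$. Now \eqref{eq:outer} follows from \eqref{eq:out1} and \eqref{eq:out2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:binomial}]
The case $|m|=1$ is trivial. Otherwise, let $v=1-m^2$ and $\chi(s)=\E e^{is\xi_m}$. Since $y^+=\frac y2+\frac1\pi\int_0^\infty(1-\cos sy)s^{-2}ds$, the quantity to be bounded is at most
\[
\frac1\pi\int_0^\infty\left|\chi(s)^k-e^{-kvs^2/2}\right|\frac{ds}{s^2}.
\]
We have $|\chi(s)|^2=1-v\sin^2s$. Thus $|\chi(s)|$ and $e^{-vs^2/2}$ are both at most $e^{-v\sin^2s/2}$, and the integral over $[1,\infty)$ is at most $C\min(1,(kv)^{-1/2})$.

On $[0,1]$, the bounds $|\E\xi_m^3|\le2|m|v$ and $\E\xi_m^4\le4v$ give $|\chi(s)-e^{-vs^2/2}|\le Cv(|m|s^3+s^4)$. Therefore
\[
\left|\chi(s)^k-e^{-kvs^2/2}\right|\le Ckv\,(|m|s^3+s^4)\,e^{-kvs^2/4},
\]
and the integral over $[0,1]$ is at most $C|m|+C\min(1,(kv)^{-1/2})$. Finally, $\min(1,(kv)^{-1/2})\le2(|m|+k^{-1/2})$, as one sees by separating the cases $|m|\ge\frac12$ and $|m|<\frac12$.
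\end{proof}

\subsection{Proofs of the results in Section \ref{sec:var}}

\begin{proof}[Proof of Theorem \ref{thm:MZ}]
For $p\in\{0,1\}$, $V_n(p)=I(p)=0$. For $p\in(0,1)$ and $n\ge2$, Proposition \ref{prop:dp} $(ii)$, Theorem \ref{thm:core} and (c) give
\[
\sqrt{t_{n-1}}\,I(p)-\frac C{\sqrt n}\le V_n(p)\le\sqrt{t_n}\,I(p)+\frac C{\sqrt n}.
\]
We conclude with $\sqrt{t_n}-\sqrt{t_{n-1}}\le C/\sqrt n$. The case $n=1$ is clear since $V_1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $S\in{\cal R}_n$ and an integrable random variable $Y$, Fubini's theorem and $\E S_n=0$ give
\begin{equation}\label{eq:layer}
\E[S_nY]=\int_\R\E[S_n\one_{\{Y>y\}}]\,dy.
\end{equation}

{\bf Upper bound.} Let $X$ be a martingale with $X_0\sim\mu$ and $X_n\sim\nu$. Let $\pi\in\Pi_M(\mu,\nu)$ be the law of $(X_0,X_n)$ and let $S$ be the compensated sum of the directions of $X$. By Proposition \ref{prop:dp} $(i)$ and $u_n\le\Psi_{\tau_n}$, for each $a\in\R$,
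\[
\E[S_n\one_{\{X_n>y\}}|X_0]\le\Psi_{\tau_n}(a)-a\,\P(X_n>y|X_0).
\]
We take the infimum over rational $a$. By (c) and the symmetry of $I$, it equals $\sqrt{\tau_n}\,I(F_{\pi_{X_0}}(y))$. Proposition \ref{prop:dir} and \eqref{eq:layer} now give $V_n(\mu,\nu)\le\sqrt{\tau_n}\,{\cal B}(\mu,\nu)$, and Theorem \ref{thm:dom} applies.

{\bf Lower bound.} Let $\pi\in\Pi_M(\mu,\nu)$ and let $S$ be a simple random walk. Breaking ties with an independent variable, we construct $\zeta$ uniform on $(0,1)$ such that $S_n$ is a non-decreasing function of $\zeta$. Let $X_0\sim\mu$ be independent of $(S,\zeta)$ and let $X_n=F_{\pi_{X_0}}^{-1}(\zeta)$, which has law $\nu$. We take $\F_k=\sigma(X_0,S_1,\dots,S_k)$ for $k<n$, we let $\F_n$ be generated by all the variables, and we set $X_k=\E[X_n|\F_k]$. For $q\in[0,1]$,
\[
J_n(q):=\E[S_n\one_{\{\zeta>1-q\}}]=(T_0^nu_0)^\star(q).
\]
This function is non-negative and vanishes at $0$ and $1$. By Lemma \ref{lem:binomial} with $m=0$ and (c), $|J_n-\sqrt n\,I|\le C/\sqrt n$. By Proposition \ref{prop:dir} and \eqref{eq:layer},
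\[
V_n(\mu,\nu)\ge\int_\R\int_\R J_n(1-F_{\pi_x}(y))\,dy\,\mu(dx).
\]
Dividing by $\sqrt n$, applying Fatou's lemma and taking the supremum over $\pi$, we get $\liminf_nV_n(\mu,\nu)/\sqrt n\ge{\cal B}(\mu,\nu)$. When $\nu$ is carried by an interval of length $\ell$, the integrand vanishes for $y$ outside this interval, which gives the last assertion of the theorem.

{\bf Optimality of $\frac19$.} Let $\mu=\delta_{1/2}$ and $\nu=\frac12(\delta_0+\delta_1)$, so that ${\cal B}(\mu,\nu)=I(\frac12)$. By Jensen's inequality, replacing the terminal value of a $[0,1]$-valued martingale by a Bernoulli variable with this conditional mean does not decrease the expected variation. Hence $V_n(\mu,\nu)=V_n(\frac12)$, and Theorem \ref{thm:MZ} applies.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:privacy}}

In this subsection, $\lambda=\varepsilon/2$. Step 2 below is a version of the local time argument behind the optimality of Root's embedding \cite{Rost}.

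\begin{proof}[Proof of Theorem \ref{thm:privacy}]
{\bf Step 1: embedding.} Let $t=\tau_n$ (resp. $t=\tau_n^{\ind}$). To prove \eqref{eq:GDP}, it suffices to compare the expectations of $l\mapsto(l-e^{\lambda a})^+$ for each $a\in\R$. We fix $a$. By (e) and the backward induction used for Proposition \ref{prop:dp} $(i)$, we may suppose that $L_k/L_{k-1}$ only takes the two values $e^{\lambda(\pm1-m_k)}$. Here $m_k\in[-1,1]$ is a Borel function of $L_{k-1}$ (resp. a constant).

Let $B$ be the canonical continuous process started at $0$. Let $\mathbb W$ be the Wiener measure and let $\mathbb Q$ be the law of Brownian motion with drift $-\lambda/2$. We set $\rho_0=0$ and
\[
\rho_k=\inf\{s\ge\rho_{k-1}:|B_s-B_{\rho_{k-1}}+m_k|\ge1\},
\]
where $m_k$ is evaluated at $e^{\lambda B_{\rho_{k-1}}}$. Under $\mathbb Q$, $e^{\lambda B}$ is a martingale, so $(e^{\lambda B_{\rho_k}})_k$ has the law of $L$. Under $\mathbb W$, $(B_{\rho_k})_k$ belongs to ${\cal R}_n$ (resp. ${\cal R}_n^{\ind}$).

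{\bf Step 2: comparison of local times.} Let $\Lambda$ be the local time of $B$ at $a$, and let $\rho$ denote either $\rho_n$ or the constant $t$. Note that $|B|\le2n$ up to time $\rho_n$. We apply Tanaka's formula, and then Girsanov's theorem with the density $e^{-\lambda B_s/2-\lambda^2s/8}$, noting that $B_s=a$ on the support of $d\Lambda_s$. This gives
\begin{align}
\E_{\mathbb Q}(e^{\lambda B_\rho}-e^{\lambda a})^+-(1-e^{\lambda a})^+
&=\frac\lambda2e^{\lambda a}\,\E_{\mathbb Q}\Lambda_\rho
=\frac\lambda2e^{\lambda a/2}\,\E_{\mathbb W}\int_0^\rho e^{-\lambda^2s/8}\,d\Lambda_s\notag\\
&=\frac{\lambda^3}{16}e^{\lambda a/2}\int_0^\infty e^{-\lambda^2s/8}\,\E_{\mathbb W}\Lambda_{\rho\wedge s}\,ds.\label{eq:girsanov}
\end{align}
Under $\mathbb W$, we have $B_{\rho_n}\le_{cx}B_t$ by the choice of $t$, so Tanaka's formula gives $\E_{\mathbb W}\Lambda_{\rho_n}\le\E_{\mathbb W}\Lambda_t$. Hence, for each $s\ge0$,
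\[
\E_{\mathbb W}\Lambda_{\rho_n\wedge s}\le\min\left(\E_{\mathbb W}\Lambda_t,\E_{\mathbb W}\Lambda_s\right)=\E_{\mathbb W}\Lambda_{t\wedge s}.
\]
So \eqref{eq:girsanov} is not larger for $\rho=\rho_n$ than for $\rho=t$, which proves \eqref{eq:GDP}.

{\bf Step 3: optimality.} Suppose that \eqref{eq:GDP} holds with some $t$ for all $\varepsilon$. Let $S$ belong to ${\cal R}_n$ (resp. ${\cal R}_n^{\ind}$) and let $0<\eta<\frac12$. The martingale $L_k=\prod_{j\le k}(1+\eta(S_j-S_{j-1}))$ belongs to ${\cal L}_n(\varepsilon)$ (resp. ${\cal L}_n^{\ind}(\varepsilon)$) with $\varepsilon=\frac{2\eta}{1-2\eta}$. We subtract $1$ from both sides of \eqref{eq:GDP} and divide by $\eta$. As $\eta\to0$, the two sides converge in $L^1$ to $S_n$ and $\sqrt tZ$. Hence $S_n\le_{cx}\sqrt tZ$, and $t\ge\tau_n$ (resp. $t\ge\tau_n^{\ind}$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The first inequality is clear. Write $\kappa=e^{\lambda a}$ and $f(x)=e^{-\lambda|x-a|/2}$. We use the identity $\E(L_n-\kappa)^+=1-\E\min(L_n,\kappa)$. Theorem \ref{thm:privacy} and a Gaussian change of measure give
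\[
1-\delta_n(\varepsilon,\kappa)\ge\sqrt\kappa\,e^{-\lambda^2\tau_n/8}\,\E f(\sqrt{\tau_n}Z).
\]
Next, consider independent ratios equal to $e^{\pm\lambda}$ with probabilities $e^{\mp\lambda/2}/(2\cosh\frac\lambda2)$. With $S$ the simple random walk, they give
\[
1-\delta_n^{\ind}(\varepsilon,\kappa)\le\sqrt\kappa\,\left(\cosh\tfrac\lambda2\right)^{-n}\E f(S_n).
\]
By Theorem \ref{thm:dom}, the factors $e^{-\lambda^2\tau_n/8}$ and $(\cosh\frac\lambda2)^{-n}$, which lie in $[0,1]$, differ by at most $C(\lambda^2\log n+n\lambda^4)$. The function $f$ takes values in $[0,1]$ and the measure $f''$ has total variation $2\lambda$. By Lemma \ref{lem:binomial} with $m=0$, (b) and Theorem \ref{thm:dom},
\[
\left|\E f(S_n)-\E f(\sqrt{\tau_n}Z)\right|\le2\lambda\sup_{x\in\R}\left|T_0^nu_0(x)-\Psi_{\tau_n}(x)\right|\le C\lambda\frac{\log n}{\sqrt n}.
\]
The conclusion follows since $\kappa\le M$ and $\lambda\le M/(2\sqrt n)$.
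\end{proof}

\end{document}
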